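\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ini}{{\rm in}}
\newcommand{\uh}{{\underline h}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Boussinesq waves and an obstacle]{Boussinesq Waves and a Partially Immersed Obstacle: Long Time Existence without Compatibility Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

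\begin{document}
\maketitle

\begin{small}
\begin{center}{\bf Abstract}\end{center}
We study the transmission problem that governs Boussinesq waves around a fixed, partially immersed obstacle. With $\eps$ the amplitude and $\delta$ the dispersion parameter, Bresch, Lannes and M\'etivier solved it on a time interval of length $O(1/(\eps+\delta^2))$ for $H^6$ data that satisfy a family of compatibility conditions. We show that these conditions can all be dropped. For every $(\eps,\delta)\in(0,1]^2$, data bounded in $H^2$, or in a larger class of Lipschitz functions, generate a solution that stays uniformly bounded on a time interval of length $O(1/\eps)$. The time scale and the Sobolev threshold $3/2$ are optimal for our uniform bounds. We also justify the dispersionless limit for such data.

\medskip
\noindent{\bf Keywords:} Wave-structure interaction, Boussinesq system, Transmission problem, Long time existence, Compatibility conditions, Strichartz estimates.
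\end{small}

\section{Introduction}

\subsection{General setting}

Following the approach to floating bodies of \cite{Lannes17}, Bresch, Lannes and M\'etivier \cite{BLM} reduced the interaction of weakly nonlinear long waves with a fixed obstacle, whose vertical walls stand at $x=\pm R$, to the system
\begin{equation}\label{bouss}
\begin{cases}
\dt\zeta+\dx q=0,\\
(1-\delta^2\dx^2)\dt q+\eps\dx(q^2)+(1+\eps\zeta)\dx\zeta=0
\end{cases}
\quad\mbox{ on }\quad\cE=\{|x|>R\},
\end{equation}
with transmission and initial conditions
\begin{gather}
\label{trans}
\jump q=0,\qquad -\delta^2\dt\jump{\dx q}+\jump{\zeta+\tfrac\eps2\zeta^2}=-\alpha\frac d{dt}q(t,\pm R),\\
\label{init}
(\zeta,q)_{|t=0}=U^\ini=(\zeta^\ini,q^\ini).
\end{gather}
Here $\zeta$ is the elevation, $q$ the discharge, $\jump f=f(R)-f(-R)$, and $\alpha>0$ depends on the shape of the obstacle. The parameter $\eps$ measures the amplitude and $3\delta^2$ is the shallowness parameter.

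On the whole line, Boussinesq systems can be solved up to times $O(1/\eps)$ by hyperbolic energy methods \cite{SautXu,Burtea}. With a boundary, this is known for $\delta=0$ only in combination with the usual analysis of corner conditions (see \cite{IL} for the local theory), and for $\delta>0$ the natural ODE argument gives a time that depends on $\delta$ \cite{LW}. The main theorem of \cite{BLM} provides the uniform time $\tau/(\eps+\delta^2)$ for \eqref{bouss}--\eqref{init}. It requires data bounded in $H^{n+1}$ with $n\ge5$, and $2n$ compatibility conditions: the first $n$ time derivatives of the solution must satisfy the transmission conditions at $t=0$ up to suitable powers of $\delta$. Later works treat moving bodies. Beck and Lannes \cite{BL} obtain local solutions and conditional uniform estimates. In the axisymmetric setting of \cite{BCM} the existence time vanishes with the dispersion, and the authors expect that compatibility conditions are needed to reach the dispersionless limit. To our knowledge, the theorem of \cite{BLM} has not been improved.

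We prove here that, for \eqref{bouss}--\eqref{init}, the condition $\jump{q^\ini}=0$ contained in \eqref{trans} is the only one needed, and that the existence time is at least $\tau/\eps$ whatever the size of $\delta$.

Two difficulties appear for incompatible data. First, the corner emits a wave whose gradient has a jump. Such a wave just fails to be in $H^{3/2}$, so that energy estimates bound its gradient only by $\log(1/\delta)$. We remove this logarithm by using characteristics at low frequency and dispersion at higher frequency. Second, $\zeta$ contains an oscillation of time frequency about $1/\delta$, for which we have no uniform gradient bound. We keep it out of the construction altogether and treat it at the end as a remainder.

\subsection{Organization of the paper}

The results are stated in Section \ref{sectmain}. Section \ref{sectL2} contains the energy estimate and Section \ref{sectID} the analysis of the data. An approximate solution is built in Section \ref{sectconstr}, and its Lipschitz norm is estimated in Section \ref{sectLip}. The results are proved in Section \ref{sectfinal}.

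\subsection{Notations}

- We translate the two components of $\cE$ so that $\cE^\pm=\{\pm x>0\}$ and $\jump f=f(0^+)-f(0^-)$. Space integrals and the norms $\|\cdot\|_p$ of $L^p$ are taken over $\cE$. We often use $\|f\|_\infty^2\le2\|f\|_2\|\dx f\|_2$.\\
- We set $\HH^n=H^{n+1}(\cE)\times H^{n+2}(\cE)$, $\HH=\HH^0$, $\av t=(1+t^2)^{1/2}$ and
$$
\|g\|_*=\|g\|_2+\|g\|_\infty+\sup_{s>0}\,s^{-1/2}\sum_\pm\|g(\cdot\pm s)-g\|_{L^2(\cE^\pm)}.
$$
Thus $\|g\|_*\le C_s\|g\|_{H^s(\cE)}$ for $s>1/2$.\\
- The constants implicit in $\lesssim$ depend only on the number $M$ of Theorem \ref{main} and on the orders of differentiation and decay involved.

\section{Statement of the main result and sketch of the proof}\label{sectmain}

\subsection{A conservative form of the problem}

Let $L^2_\alpha=L^2(\RR,dx+\alpha\,\delta_{x=0})$, with norm $|v|_\alpha^2=\|v\|_2^2+\alpha v(0)^2$. Let $D=\dx$, seen as an operator from $L^2_\alpha$ to $L^2(\cE)$ with domain $H^1(\RR)$. Its adjoint has domain $H^1(\cE)$ and is given by
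$$
D^*p=-\dx p\ \mbox{ on }\cE,\qquad (D^*p)(0)=-\jump p/\alpha .
$$
We set $A=D^*D$ and $B=DD^*$. A triple $W=(z,v,p)$ of functions of $(t,x)$ is called \emph{admissible} if
\begin{equation}\label{adm}
\dt z+Dv=0,\qquad\dt v=D^*p .
\end{equation}
Then $\dx(v,p)=-\dt(z,v)$ on $\cE$ and $\dt^2z=-Bp$. We write
$$
\|W\|_E^2=\|z\|_2^2+|v|_\alpha^2+\delta^2\|Dv\|_2^2,\qquad Q(W)=\tfrac12z^2+v^2,\qquad\Pi(W)=z+\eps Q(W).
$$
Initial values of a triple always refer to its first two components. The \emph{residual} of an admissible triple $U=(\zeta,q,P)$ is
$$
r[U]=\Pi(U)+\delta^2\dt^2\zeta-P .
$$
Since $\jump q=0$ implies $\jump{q^2}=0$, the pair $(\zeta,q)$ solves \eqref{bouss}--\eqref{trans} if and only if, with the \emph{total flux}
$$
P=\zeta+\tfrac\eps2\zeta^2+\eps q^2-\delta^2\dx\dt q,
$$
the triple $U$ is admissible. In other words, solutions are the admissible triples with zero residual.

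\subsection{Reduction to an ODE}

For $\cR=(1+\delta^2B)^{-1}$, the spectral theorem gives
\begin{equation}\label{res}
\|\cR f\|_2+\delta|D^*\cR f|_\alpha+\delta^2\|B\cR f\|_2+\delta^{1/2}\|\cR f\|_\infty\lesssim\|f\|_2 .
\end{equation}
The equation $r[U]=0$ reads $P=\cR\Pi(U)$. The next statement is a variant of the local theory of \cite{BLM}.

\begin{proposition}\label{local}
Let $\delta>0$ and let $U^\ini\in\HH^n$ satisfy $\jump{q^\ini}=0$. Then \eqref{bouss}--\eqref{init} has a unique maximal solution in $C^1([0,T^*);\HH^n)$. It is smooth in time, and if $T^*<\infty$ then $\|(\zeta,q)(t)\|_\infty$ is unbounded.
\end{proposition}

\begin{proof}
The problem is the ODE $\dt(\zeta,q)=(-Dq,D^*\cR\Pi(U))$. Since $\cR$ maps $H^{n+1}(\cE)$ into $H^{n+3}(\cE)$, this is a polynomial vector field on $\{U\in\HH^n:\jump q=0\}$. Its norm is at most $C_{\delta,\alpha,n}(1+\|(\zeta,q)\|_\infty)\|U\|_{\HH^n}$.
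\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Given $M\ge1$, there are $\tau>0$ and $C$ with the following property. Let $\eps,\delta\in(0,1]$ and $M^{-1}\le\alpha\le M$, and let $U^\ini\in\HH$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
\jump{q^\ini}=0,\qquad1+\eps\zeta^\ini\ge M^{-1},\\
\|U^\ini\|_{H^1(\cE)}+\|\dx U^\ini\|_*+\delta\|\dx^2q^\ini\|_2\le M .
\end{gathered}
\end{equation}
Then \eqref{bouss}--\eqref{init} has a unique solution in $C^1([0,\tau/\eps];\HH)$. On this interval $1+\eps\zeta\ge1/(2M)$,
\begin{equation}\label{bounds}
\|\zeta\|_{L^2\cap L^\infty}+\|(q,P)\|_{H^1(\cE)}+\|\dt(\zeta,q)\|_2+\delta^{-1/2}\|\delta^2\dx\dt q\|_\infty\le C,
\end{equation}
and $\eps\int_0^{\tau/\eps}\|\dx P\|_\infty^2\,dt\le C$. If $U^\ini\in\HH^n$, the solution belongs to $C^\infty([0,\tau/\eps];\HH^n)$.
\end{theorem}

\begin{remark}
The norms in \eqref{hyp} are controlled by $\|U^\ini\|_{H^2(\cE)}$. The two-sided bound on the depth that follows from \eqref{hyp} is the one used in \cite[Section 7]{BLM}, where the unknown is $\theta=\zeta+\eps\zeta^2/2$. Theorem \ref{main} therefore covers the data of that paper, with $n\ge1$ instead of $n\ge5$ and without the compatibility conditions. The existence time is also of a larger order when $\eps\ll\delta^2$. For compatible data, \cite{BLM} bounds $\|\dx\zeta\|_\infty$ uniformly. We do not claim such a bound under \eqref{hyp} alone.
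\end{remark}

\begin{corollary}\label{limit}
Fix $\eps$, $\alpha$ and data satisfying \eqref{hyp} with $\delta=1$. As $\delta\to0$, the solutions $(\zeta^\delta,q^\delta)$ converge to a weak solution $(\zeta^0,q^0)$ of \eqref{bouss}--\eqref{init} with $\delta=0$. For $\delta$ small enough,
$$
\sup_{0\le t\le\tau/\eps}\|(\zeta^\delta-\zeta^0,q^\delta-q^0)(t)\|_2\lesssim\delta\,\eps^{-1/2}.
$$
\end{corollary}

The last result shows that Theorem \ref{main} is sharp. It concerns the uniform bounds, and does not assert a blow up at fixed $\delta>0$.

\begin{proposition}\label{sharp}
Let $\eps>0$ be smaller than an absolute constant, let $0\ne\varphi\in C_c^\infty(\cE^+)$ with $|\varphi|\le1$, and set $t_*=1/(\eps\max(-\varphi'))$. There are data $U^\ini\in C^\infty_c(\cE^+)$ with $1+\eps\zeta^\ini\ge1/2$ and $\|U^\ini\|_{H^s}\le C_s\|\varphi\|_{H^s}$ for $s\ge1$, such that for no constant $C$ do the solutions satisfy
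$$
C^{-1}\le1+\eps\zeta\le C,\qquad\|\dx q\|_2\le C\qquad\mbox{on }[0,t_*)
$$
along a sequence $\delta\to0$.
\end{proposition}

Hence $1/\eps$ cannot be replaced by a longer time scale. Moreover $\max(-\varphi')$ is unbounded on bounded sets of $H^{3/2}$. So $\|\dx U^\ini\|_*$, which is controlled by $\|U^\ini\|_{H^s}$ for every $s>3/2$, cannot be replaced by $\|U^\ini\|_{H^{3/2}}$.

\subsection{Outline of the proof}

Most of the work goes into the following result.

\begin{proposition}\label{approx}
There are $\tau_0,c_0>0$, depending only on $M$, such that under the assumptions of Theorem \ref{main} and if $\eps\delta\le c_0$, there is an admissible triple $U_a=(\zeta_a,q_a,P_a)$ on $[0,\tau_0/\eps]$ with the following properties, where $r=r[U_a]$ and $L(t)=\|\dt(\zeta_a,q_a)(t)\|_\infty$:
\begin{gather}
\label{a1}
\|U_a(0)-U^\ini\|_E+\int_0^{\tau_0/\eps}\|\dt r\|_2\,dt\lesssim\delta^{3/2},\\
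\label{a2}
\|(r,\delta^2\dt^2\zeta_a)\|_2\lesssim\delta^{3/2},\qquad\|(r,\delta^2\dt^2\zeta_a)\|_\infty\lesssim\delta,\\
\label{a3}
\eps\int_0^{\tau_0/\eps}L^2\,dt\lesssim1,\qquad\eps\delta L\lesssim(\eps\delta)^{1/2},\qquad\eps\|(\zeta_a,q_a)-U^\ini\|_\infty\le\frac1{8M}.
\end{gather}
\end{proposition}

The triple $U_a$ is a sum of correctors with increasing \emph{time} frequencies. Localization in time frequency commutes with the transmission conditions, and we stop the sum below the frequency at which $\zeta$ oscillates. The scheme is of Nash--Moser type, as in \cite{Hormander}. The correctors are estimated by straightening the characteristics on short, frequency dependent intervals, an idea that we take from \cite{BC,ABZ}. In Section \ref{sectfinal}, the exact solution is compared with $U_a$ by a relative energy \cite{Dafermos}, and the oscillating remainder is bounded by a modified energy in the spirit of \cite{HITW}. The fact that $\zeta$ solves a forced oscillator equation was used in \cite{BLM} for $\dx\theta$ and in \cite{BLW} for the traces.

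\section{$L^2$-bounds}\label{sectL2}

\begin{lemma}\label{energy}
Let $W=(z,v,p)$ be admissible on an interval $I\ni0$, with
$$
p=hz+2bv+\gamma Q(W)+\delta^2\dt^2z+\rho .
$$
Assume that $\gamma\ge0$ is constant, that $b$ is bounded with $\jump b=0$, and that $h$ and $h+\gamma z$ take their values in $[1/K,K]$. Then
\begin{equation}\label{enid}
\frac d{dt}\Big\{\int\Big(\frac h2z^2+\frac\gamma6z^3+\frac{\delta^2}2(\dt z)^2+\rho z\Big)+\frac12|v|_\alpha^2\Big\}
=\int\Big(\frac{\dt h}2z^2-(\dx b)v^2+z\,\dt\rho\Big).
\end{equation}
If moreover $\int_I\|(\dt h,\dx b)\|_\infty\le K$, then
$$
\|W(t)\|_E\le C(K)\Big(\|W(0)\|_E+\|\rho(0)\|_2+\Big|\int_0^t\|\dt\rho\|_2\Big|\Big).
$$
\end{lemma}

\begin{proof}
By \eqref{adm}, $\frac12\frac d{dt}|v|_\alpha^2=-\int p\,\dt z$. Since $b$ and $v$ have no jump,
$$
\int(2bv+\gamma v^2)\dt z=-\int(2bv+\gamma v^2)\dx v=\int(\dx b)v^2,
$$
which gives \eqref{enid}. As $\frac h2z^2+\frac\gamma6z^3=\frac16\big(2h+(h+\gamma z)\big)z^2$, the estimate follows from Gronwall's lemma.
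\end{proof}

If $U$ is a solution and $U_a$ is admissible, the lemma applies to $W=U-U_a$ with
\begin{equation}\label{rel}
h=1+\eps\zeta_a,\qquad b=\eps q_a,\qquad\gamma=\eps,\qquad\rho=r[U_a].
\end{equation}

\section{Initial data}\label{sectID}

\subsection{Rescaling}\label{rescale}

Let $T=\tau_0/\eps$. We replace $U$ by $\eps U(Tt,Tx)$. This changes $(\eps,\delta,\alpha)$ into $(1,\delta/T,\alpha/T)$. With $P_0=\Pi(U^\ini)$ and $f=D^*P_0$, the new data satisfy
\begin{equation}\label{norm}
1+\zeta^\ini\ge M^{-1},\quad\|U^\ini\|_\infty\le M,\quad\|\dx U^\ini\|_*+(1+\alpha^{1/2})|f(0)|\le\nu,
\end{equation}
where $\nu\lesssim\tau_0^{1/2}$. Indeed, $\|\dx U^\ini\|_2$ and $\alpha^{1/2}|f(0)|$ are now $O((\eps\tau_0)^{1/2})$, and the other terms in the last sum are $O(\tau_0)$.

\emph{Until the end of Section \ref{sectLip} we take $\eps=1$ and assume \eqref{norm} with $\nu\le1$. No constant will depend on $\alpha\in(0,\infty)$.}

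\subsection{Taylor polynomials at scale $1/\lambda$}

\begin{lemma}\label{taylor}
For $1\le\lambda\le1/\delta$ there is an admissible triple $V^\lambda=(\zeta,q,P)$, polynomial in $t$ of degree at most $3$, with $V^\lambda(0)=U^\ini$, $\|P(0)-P_0\|_2\lesssim\nu$ and
\begin{gather*}
\|\dt V^\lambda\|_{L^2\cap L^\infty}+|\dt q|_\alpha\lesssim\nu\av{\lambda t}^2,\\
\|r[V^\lambda](0)\|_2\lesssim\nu\lambda^{-3/2},\qquad\|\dt r[V^\lambda]\|_2\lesssim\nu\lambda^{-1/2}\av{\lambda t}^5 .
\end{gather*}
Moreover $\|r[V^1]\|_{L^2\cap L^\infty}\lesssim\nu\av t^6$.
\end{lemma}

\begin{proof}
Let $P_1=-(1+\zeta^\ini)\dx q^\ini+2q^\ini f$ on $\cE$. Since $\|ag\|_*\lesssim(\|a\|_\infty+\|\dx a\|_2)\|g\|_*$, we have $\|f\|_*+\|P_1\|_*\lesssim\nu$.

Let $g=f$, or $g=P_1$ with the convention $P_1(0)=0$. Average $g$ over intervals of length $1/\lambda$ directed away from the origin, and add on $\cE^\pm$ a multiple of $e^{-\lambda|x|}$ so that both traces equal $g(0)$. The resulting $\tilde g\in H^1(\RR)$ satisfies
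$$
\|g-\tilde g\|_2+\lambda^{-1}\|\dx\tilde g\|_2\lesssim\nu\lambda^{-1/2}.
$$
With $J_A=(1+\lambda^{-2}A)^{-1}$ and $J_B=(1+\lambda^{-2}B)^{-1}$, the spectral theorem then gives
\begin{equation}\label{Kf}
|(1-J_A)f|_\alpha+\lambda^{-1}\|DJ_Af\|_2+\|(1-J_B)P_1\|_2+\lambda^{-1}|D^*J_BP_1|_\alpha\lesssim\nu\lambda^{-1/2}.
\end{equation}
The quadratic forms $\|\dx v\|_2^2$ of $A$ and $\|\dx p\|_2^2+\jump p^2/\alpha$ of $B$ decrease under truncation, so $J_A$ and $J_B$ are contractions in $L^\infty$. For $u=J_Af$ or $u=J_BP_1$ we thus have $\|u\|_\infty+\lambda^{-2}\|\dx^2u\|_\infty\lesssim\nu$, and therefore $\|\dx u\|_\infty\lesssim\nu\lambda$.

Set $P=J_B(P_0+tP_1)$ and define $(\zeta,q)$ by \eqref{adm} and the initial value $U^\ini$. As $D^*J_B=J_AD^*$ and $BJ_B=\lambda^2(1-J_B)$,
$$
\dt q=J_Af+tD^*J_BP_1,\qquad\dt\zeta=-\dx q^\ini-tDJ_Af-\tfrac12t^2\lambda^2(1-J_B)P_1,
$$
and $P_0-P(0)=\lambda^{-2}DJ_Af$. This proves the bounds on $V^\lambda$. For $r=r[V^\lambda]$ we find $r(0)=(1-\delta^2\lambda^2)\lambda^{-2}DJ_Af$ and
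\begin{align*}
\dt r={}&(1-\delta^2\lambda^2)(1-J_B)P_1+(1+\zeta^\ini)(\dt\zeta+\dx q^\ini)+2q^\ini(\dt q-f)\\
&+(\zeta-\zeta^\ini)\dt\zeta+2(q-q^\ini)\dt q .
\end{align*}
The bounds on $r$ follow from \eqref{Kf} and the preceding estimates.
\end{proof}

\section{Construction of the approximate solution}\label{sectconstr}

\subsection{The scheme}

Fix an even function $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let $S_\mu=\chi(-i\dt/\mu)$ for $\mu\ge1$. We say that $u$ has \emph{band} $\mu$ if its Fourier transform in $t$ is supported in $[-\mu,\mu]$. Polynomials have band $0$, and bands add under products. Let $\Phi_\mu(t)=\mu\av{\mu t}^{-N}$, with $N$ as large as needed, and let $X=L^2$ or $L^\infty$. The decay of the kernel of $S_\mu$ gives
\begin{align}
\label{F1}
&\|\dt^ku\|_X\lesssim\mu^k\,\Phi_\mu*\|u\|_X\qquad\mbox{if $u$ has band $\mu$},\\
\label{F2}
&\|[a,S_\mu]u(t)\|_X\lesssim\mu^{-1}\av t\,(\Phi_\mu*\|\dt a\|_\infty)(t)\,\sup_s\av s^{-1}\|u(s)\|_X .
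\end{align}
If $a$ has band $\mu$, then $[a,S_\mu]u=[a,S_\mu]S_{4\mu}u$.

Let $\lambda_j=8^j$ and $I_j=\{|t|\le1+2^{-j}\}$. Choose $\eta_j\in C_c^\infty(I_{j-1})$ with $0\le\eta_j\le1$, $|\dt^k\eta_j|\lesssim2^{jk}$ and $\eta_j=1$ for $|t|\le1+\frac322^{-j}$. The function $e_j=S_{\lambda_{j-1}}\eta_j$ satisfies, for all $k$ and $N$,
\begin{equation}\label{tail}
|\dt^k(e_j-\eta_j)(t)|\lesssim\lambda_j^{-N}\av t^{-N}.
\end{equation}

We start at a large index $j_0$ with $U_{j_0}=V^1$. Given $U_{j-1}=(\zeta,q,P)$ and $r_{j-1}=r[U_{j-1}]$, we set
$$
h=1+e_j\zeta,\qquad b=e_jq,\qquad\rho=e_jr_{j-1},
$$
and we let $W_j=(z,v,p)$ be the admissible triple on $\RR$ such that
\begin{equation}\label{lin}
p=hz+2bv+\delta^2\dt^2z+\rho,\qquad W_j(0)=U^\ini-U_{j-1}(0).
\end{equation}
Since \eqref{lin} means $p=\cR(hz+2bv+\rho)$, this is a linear ODE in $L^2(\cE)\times H^1(\RR)$. We then define
$$
w_j=(z_j,v_j,p_j)=S_{\lambda_j}W_j,\qquad U_j=(\zeta_j,q_j,P_j)=U_{j-1}+w_j .
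$$
Thus $U_j$ is admissible and has band $\lambda_j$. The functions $h$ and $b$ have band $\lambda_j/4$, and $S_{\lambda_j}\rho=\rho$. We stop at the largest index $j_*$ such that $16\lambda_{j_*}\le c_1/\delta$, and we assume that $\delta$ is so small that $j_*>j_0$. Finally, we write
$$
L_j(t)=\|\dt(\zeta_j,q_j)(t)\|_\infty,\qquad m_j=1+\log_+(\delta^{2/3}\lambda_j)\lesssim j .
$$

\subsection{Estimates}

\begin{proposition}\label{induc}
There are $c_1,\sigma\in(0,1)$ and $j_0$, depending only on $M$, such that the following holds if $\nu\le\sigma\lambda_{j_0}^{-4}$. Let $j_0\le j\le j_*$, $\lambda=\lambda_j$ and $\varpi=\sigma^{1/2}+\lambda_{j_0}^{-1/2}$. If $j>j_0$, then for $t\in\RR$ and $k\ge0$,
\begin{equation}\label{A}
\|W_j\|_E\le\sigma\lambda^{-3/2},\qquad\|\dt^kw_j\|_2\lesssim\sigma\lambda^{k-3/2},\qquad\|\dt^kw_j\|_\infty\lesssim\sigma\lambda^{k-1}\av t .
\end{equation}
Moreover,
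\begin{gather}
\label{B1}
\|\dt^kr_j\|_2+\lambda^{-1/2}\|\dt^kr_j\|_\infty\lesssim\sigma m_j\lambda^{k-5/2}\quad\mbox{on }I_j,\\
\label{B2}
\|U_j(0)-U^\ini\|_E+\int_{I_j}\|\dt r_j\|_2\lesssim\varpi\sigma\lambda^{-3/2},\\
\label{C}
\|L_j\|_{L^2(I_j)}\le\sigma^{1/2},\qquad L_j\le\sigma^{1/2}m_j\quad\mbox{on }I_j .
\end{gather}
The implicit constants do not depend on $j$, $j_0$ or $\sigma$.
\end{proposition}

\begin{proof}
The case $j=j_0$ follows from Lemma \ref{taylor}. We first record some crude bounds. If \eqref{A} holds up to the index $j$, summation and Lemma \ref{taylor} give, for $t\in\RR$,
\begin{equation}\label{crude}
\begin{gathered}
\|(\zeta_j,q_j)-U^\ini\|_{L^2\cap L^\infty}\lesssim\sigma\lambda_{j_0}^{-1}\av t^3,\qquad\|\dt U_j\|_2+j^{-1}\|\dt U_j\|_\infty\lesssim\sigma\av t^2,\\
\|\dt^kU_j\|_2+\lambda^{-1/2}\|\dt^kU_j\|_\infty\lesssim\sigma\lambda^{k-3/2}\av t^2\quad(k\ge2),\\
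\|\dt^kr_j\|_{L^2\cap L^\infty}\lesssim\sigma\lambda^k\av t^6\quad(k\ge0).
\end{gathered}
\end{equation}
For the last line, use \eqref{F1} and $r_j-r_{j_0}=\Pi(U_j)-\Pi(V^1)+\sum_i(\delta^2\dt^2z_i-p_i)$.

We now assume the proposition up to $j-1$, and use the notations of \eqref{lin}, with $e=e_j$ and $S=S_\lambda$.

\medskip
\noindent-- {\bf a)} \emph{Energy.} Use \eqref{tail}, the estimates \eqref{B1}--\eqref{C} at rank $j-1$ on the support of $\eta_j$, and \eqref{crude} for the terms containing $e_j-\eta_j$. Recall that $\dx b=-e\,\dt\zeta$. If $\sigma$ is small and $j_0$ is large, we obtain on $\RR\times\cE$
\begin{equation}\label{expl}
\begin{gathered}
\tfrac1{2M}\le h\le2M+1,\quad|b|\le2M,\quad\int_\RR\|(\dt h,\dx b)\|_\infty\lesssim1,\quad\|\dt h\|_\infty\lesssim\lambda^{1/3},\\
\|\rho\|_2\le\sigma\lambda^{-3/2},\qquad\|\rho\|_\infty\le\sigma\lambda^{-1},\qquad\|(z,\delta\dt z)(0)\|_\infty\le\sigma,
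\end{gathered}
\end{equation}
as well as
$$
\|W_j(0)\|_E+\|\rho(0)\|_2+\int_\RR\|\dt\rho\|_2\lesssim\varpi\sigma\lambda^{-3/2}.
$$
For $\varpi$ small, Lemma \ref{energy} yields the first inequality in \eqref{A}. By \eqref{res}, $\|p\|_2\lesssim\sigma\lambda^{-3/2}$, and the second inequality follows.

The constants of the induction hypothesis have been absorbed in \eqref{expl} and in the bound on $\|W_j\|_E$ by the choice of $\sigma$ and $j_0$. The constants in \eqref{A} depend only on these estimates, and those of the remaining steps only on \eqref{A} and \eqref{C}. So the constants do not grow with $j$.

\medskip
\noindent-- {\bf b)} \emph{$L^\infty$ bounds.} Since $\dx(v,p)=-\dt(z,v)$, we have $\|S_\mu(v,p)\|_\infty\lesssim\sigma\mu^{1/2}\lambda^{-3/2}$ for all $\mu$. For $z$ we use the equation
$$
\delta^2\dt^2z+hz=G:=p-2bv-\rho .
$$
By \eqref{res}, \eqref{expl} and the identity $S_\mu(bv)=S_\mu(bS_{4\mu}v)$,
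$$
\|G\|_\infty\lesssim\sigma\delta^{-1/2}\lambda^{-3/2},\qquad\|S_\mu G\|_\infty\lesssim\sigma\mu^{1/2}\lambda^{-3/2}\quad(\mu\ge\lambda).
$$
Let $\|u\|_\flat=\sup_t\av t^{-1}\|u(t)\|_\infty$. Differentiating $hz^2+\delta^2(\dt z)^2$ at fixed $x$ gives the rough bound $\|z\|_\flat\lesssim\sigma\delta^{-3/2}\lambda^{-3/2}$. To improve it, write
$$
hS_\mu z=S_\mu G-\delta^2\dt^2S_\mu z+[h,S_\mu]S_{4\mu}z .
$$
We fix $c_1$ so small that, by \eqref{F1}, the second term on the right can be absorbed when $\mu\le c_1/\delta$. By \eqref{F2} and \eqref{expl},
$$
\|S_\mu z\|_\flat\lesssim\sigma\mu^{1/2}\lambda^{-3/2}+\mu^{-2/3}\|S_{4\mu}z\|_\flat\qquad(\lambda\le\mu\le c_1/\delta).
$$
Let $\mu_n=4^n\lambda$, and let $n_*\ge2$ be the last index with $\mu_n\le c_1/\delta$. The numbers $\beta_n=\|S_{\mu_n}z\|_\flat/(\sigma\mu_n^{1/2}\lambda^{-3/2})$ satisfy $\beta_n\le C+C\mu_n^{-2/3}\beta_{n+1}$ for $n\le n_*$, and $\beta_{n_*+1}\lesssim\delta^{-1}$. Two steps give $\beta_{n_*-1}\lesssim1$. For $j_0$ large, $C\mu_n^{-2/3}\le\frac12$, so that $\beta_1\lesssim1$. Hence
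\begin{equation}\label{fat}
\|S_{4\lambda}W_j\|_\flat\lesssim\sigma\lambda^{-1}.
\end{equation}
As $w_j=SS_{4\lambda}W_j$, this completes the proof of \eqref{A}.

\medskip
\noindent-- {\bf c)} \emph{The residual.} By the definition of the residuals,
\begin{equation}\label{rj}
r_j=r_{j-1}+(1+\zeta)z_j+2qv_j+Q(w_j)+\delta^2\dt^2z_j-p_j .
\end{equation}
Applying $S$ to \eqref{lin} to eliminate $p_j$, we get
$$
r_j=(1-e)(r_{j-1}+\zeta z_j+2qv_j)+[e\zeta,S]S_{4\lambda}z+2[eq,S]S_{4\lambda}v+Q(w_j).
$$
On $I_j$, the first term and its time derivatives are $O(\sigma\lambda^{-N})$, by \eqref{tail} and \eqref{crude}. The last term is estimated by \eqref{A}. The commutators have band $2\lambda$ and are estimated by \eqref{F1}, \eqref{F2} and \eqref{fat}. Here $\|\dt(e\zeta,eq)\|_\infty$ is $O(\lambda)$ on $\RR$, and it is $O(L_{j-1}+\lambda^{-1})$ within a distance $2^{-j-1}$ of $I_j$, a distance much larger than $1/\lambda$. We obtain on $I_j$
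$$
\|\dt^kr_j\|_2+\lambda^{-1/2}\|\dt^kr_j\|_\infty\lesssim\sigma\lambda^{k-5/2}\big(\Phi_\lambda*(L_{j-1}{\bf 1}_{I_{j-1}})+\sigma+\lambda^{-1}\big).
$$
With \eqref{C} at rank $j-1$, this proves \eqref{B1} and the bound on $r_j$ in \eqref{B2}.

\medskip
\noindent-- {\bf d)} \emph{The initial value.} Let $Z=(z_Z,v_Z,p_Z)=V^\lambda-U_{j-1}$ and $\widetilde W=W_j-Z$. Then $\widetilde W(0)=0$, and $\widetilde W$ solves the equation in \eqref{lin} with $\rho$ replaced by
$$
\tilde\rho=r[V^\lambda]-Q(Z)+(e-1)(r_{j-1}+\zeta z_Z+2qv_Z).
$$
We have $\|(z_Z,v_Z)(0)\|_2\le\sigma\lambda^{-3/2}$ and $\|(z_Z,v_Z)(0)\|_\infty\lesssim\sigma$. For $|t|\le1$, Lemma \ref{taylor} and \eqref{crude} give
$$
\|(z_Z,v_Z)\|_2\lesssim\sigma\lambda^{-1}\av{\lambda t}^3,\qquad\|\dt Z\|_\infty\lesssim\sigma j\av{\lambda t}^2 .
$$
Therefore $\|\tilde\rho(0)\|_2+|\int_0^t\|\dt\tilde\rho\|_2|\lesssim\varpi\sigma\lambda^{-3/2}\av{\lambda t}^6$. By Lemma \ref{energy} and \eqref{res},
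$$
\|\widetilde W\|_E+\|\widetilde W\|_2\lesssim\varpi\sigma\lambda^{-3/2}\av{\lambda t}^6
$$
for $|t|\le1$. This also holds for $|t|\ge1$, where \eqref{A} and Lemma \ref{taylor} bound the left-hand side by $C\sigma\lambda^2\av t^3$.

Now $S$ preserves $U_{j-1}$ and $V^\lambda$, so $U_j-V^\lambda=S\widetilde W$. Evaluating at $t=0$ completes the proof of \eqref{B2}. It also gives $\|\dt^k(U_j-V^\lambda)(0)\|_2\lesssim\sigma\lambda^{k-3/2}$. Taking $k=1,2$ and using \eqref{adm} and Lemma \ref{taylor}, we deduce
\begin{equation}\label{lip0}
\|\dt(q_j,P_j)(0)\|_\infty\lesssim\sigma .
\end{equation}

\medskip
\noindent-- {\bf e)} \emph{The Lipschitz norm.} We use Lemmas \ref{low} and \ref{high} below, which rely only on the induction hypothesis and on steps a)--d). If $\delta^2\lambda^3\le1$, Lemma \ref{low} gives $L_j\lesssim\sigma$ on $I_j$. Otherwise, let $j_1$ be the last index $i\ge j_0$ with $\delta^2\lambda_i^3\le1$, or $j_1=j_0$ if there is none. Then $L_{j_1}\lesssim\sigma$ and $j-j_1\lesssim m_j$, so \eqref{A} gives $L_j\lesssim\sigma m_j$ on $I_j$. The bounds of Lemma \ref{high} sum geometrically over $j_1<i\le j$, so that $\|L_j\|_{L^2(I_j)}\lesssim\sigma$. In both cases \eqref{C} holds if $\sigma$ is small.
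\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Choose $\tau_0$ in \S\ref{rescale} so that $\nu\le\sigma\lambda_{j_0}^{-4}$. The rescaled dispersion parameter is $\eps\delta/\tau_0$, so $j_*>j_0$ if $c_0$ is small. Take $U_a=U_{j_*}$. In the rescaled variables $\lambda_{j_*}$ is comparable to $1/\delta$, and \eqref{a1}--\eqref{a3}, with $\eps=1$ and on $[0,1]$, follow from \eqref{B1}--\eqref{crude}. Returning to the original variables multiplies $\delta$ by $T$, the $L^\infty$ norms by $\eps^{-1}$, the $L^2$ and energy norms by $\eps^{-1}T^{1/2}$, and $L$ by $(\eps T)^{-1}$. As $\eps T=\tau_0$, the estimates keep their form.
\end{proof}

\section{Lipschitz estimates}\label{sectLip}

We work on $I_j$, with $\lambda=\lambda_j$ and $m=m_j$. Let $(\zeta,q,P)=U_i$, where $i=j$ or $j-1$. Then
$$
P=\zeta+\tfrac12\zeta^2+q^2+s,\qquad s=\delta^2\dt^2\zeta-r_i .
$$
By \eqref{B1} and \eqref{crude},
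\begin{equation}\label{s}
\|\dt^ks\|_\infty\lesssim\sigma\lambda^{k-1},\qquad\|\dt^2s\|_\infty\lesssim\sigma(\delta^2\lambda^3+m).
\end{equation}
We have no bound on $\dx\zeta$, so we replace the depth $1+\zeta$ by
$$
\uh=(1+2P-2q^2)^{1/2}=\big((1+\zeta)^2+2s\big)^{1/2}.
$$
We set $d=(q^2+\uh)^{1/2}$ and $c_\pm=q\pm d$. Then $c_++c_-=2q$ and $c_+c_-=-\uh$, and $\uh$, $d$, $\pm c_\pm$ are bounded above and below. Since $\dx(q,P)=-\dt(\zeta,q)$,
\begin{equation}\label{coef}
\|\nabla_{t,x}(\uh,q)\|_\infty\lesssim L_i+\sigma,\qquad\|\dt^k\nabla_{t,x}(\uh,q)\|_\infty\lesssim m\lambda^k .
\end{equation}
Here we used $L_j\le L_{j-1}+C\sigma\lesssim\sigma^{1/2}m$.

\subsection{Low frequencies}

\begin{lemma}\label{low}
If $\delta^2\lambda^3\le1$, then $L_j\lesssim\sigma$ on $I_j$.
\end{lemma}

\begin{proof}
Take $i=j$. Here $m=1$ and $L_j^2\lesssim\sigma$. Differentiating the expression of $P$ twice and using \eqref{s} and \eqref{crude}, we get $\dt^2P=\uh\,\dt^2\zeta+2q\,\dt^2q+O(\sigma)$ in $L^\infty$. By \eqref{adm} and \eqref{coef}, the Lipschitz functions $y_\pm=\dt P-c_\mp\dt q$ therefore satisfy
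$$
(\dt+c_\pm\dx)y_\pm=O(\sigma),
$$
and $y_\pm=O(\sigma)$ at $t=0$ by \eqref{lip0}.

Let $t\ge0$. The backward characteristics of $y_-$ in $\cE^+$ and of $y_+$ in $\cE^-$ reach $t=0$ without meeting the boundary, so these two quantities are $O(\sigma)$. The trace $g(t)=\dt q(t,0)$ satisfies $\alpha g'=-\jump{\dt P}$, that is,
$$
\alpha g'+\big(c_+(0^+)-c_-(0^-)\big)g=y_+(0^-)-y_-(0^+).
$$
The coefficient of $g$ is bounded below, so $g=O(\sigma)$ uniformly in $\alpha$. Since $y_+-y_-=2d\,\dt q$, the two remaining traces are $O(\sigma)$. Integrating along characteristics gives $y_\pm=O(\sigma)$ everywhere. Hence $\dt q$, $\dt P$ and $\dt\zeta=(\dt P-2q\dt q-\dt s)/(1+\zeta)$ are $O(\sigma)$. Negative times follow from the symmetry $(t,q)\mapsto(-t,-q)$.
\end{proof}

\subsection{Dispersive frequencies}

We use the estimate $\|e^{x\partial_s^3}g\|_{L^8(\RR^2)}\le C\|g\|_{L^2(\RR)}$ of Kenig, Ponce and Vega \cite{KPV}. By scaling and Duhamel's formula, for real $\kappa\neq0$ and on any strip $[x_0,x_1]\times\RR$,
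\begin{equation}\label{kpv}
\|u\|_{L^8}\le C|\kappa|^{-1/8}\Big(\inf_x\|u(x,\cdot)\|_{L^2}+\|\dx u-\kappa\partial_s^3u\|_{L^1_xL^2_s}\Big).
\end{equation}
Our evolution variable will be $x$, so the boundary plays no role.

\begin{lemma}\label{high}
If $\varrho:=\delta^2\lambda^3>1$, then
$$
\|\dt(z_j,v_j)\|_{L^2(I_j;L^\infty)}\lesssim\sigma\big(\varrho^{-1/36}+(\delta\lambda)^{2/9}+\lambda^{-1/2}\big).
$$
\end{lemma}

\begin{proof}
Take $i=j-1$ and write $w_j=(z,v,p)$ and $a=\sigma\lambda^{-3/2}$. The notation $u=\cO(\omega)$ means that, on $I_j$ and for every $k$,
$$
\|\dt^ku\|_2+\lambda^{-1/2}\|\dt^ku\|_\infty\lesssim\omega\lambda^ka .
$$
Thus $w_j=\cO(1)$. By \eqref{coef}, multiplication by a smooth function of $(\uh,q)$ preserves $\cO(\omega)$, and multiplication by a first derivative of such a function costs a factor $m$. From \eqref{rj}, \eqref{B1} and \eqref{s},
\begin{equation}\label{const}
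p=\uh z+2qv+\delta^2\dt^2z+\cO(m/\lambda).
\end{equation}

\medskip
\noindent-- {\bf a)} \emph{Reduction to an Airy equation.} Let $C_\pm=c_\pm\pm\frac{\delta^2}{2d}\dt^2$ and $y_\pm=p-C_\mp v$. Up to derivatives of the coefficients,
$$
C_++C_-=2q,\qquad C_\pm C_\mp=-\uh-\delta^2\dt^2-\frac{\delta^4}{4d^2}\dt^4 .
$$
Also $\dx y_\pm=-\dt v+C_\mp\dt z+\cO(m)$. With $\mathfrak e=m+\delta^4\lambda^5$, \eqref{const} gives
$$
\dt y_\pm+C_\pm\dx y_\pm=\dt p-2q\dt v-(\uh+\delta^2\dt^2)\dt z+\cO(\mathfrak e)=\cO(\mathfrak e).
$$
In particular $\dx y_\pm=-c_\pm^{-1}\dt y_\pm+\cO(\varrho+\mathfrak e)$. We insert this in the term $\delta^2\dt^2\dx y_\pm$ and differentiate in time. For either sign, $Y=\lambda^{-1}\dt y_\pm$ satisfies $Y=\cO(1)$, $\dx Y=\cO(\lambda)$ and
$$
\dx Y+c^{-1}\dt Y-\kappa\delta^2\dt^3Y=F=\cO(\mathfrak e),\qquad c=c_\pm,\quad\kappa=\pm\frac1{2dc^2}.
$$

\medskip
\noindent-- {\bf b)} \emph{Tubes.} Set
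$$
K=\min\big(\varrho^{1/4},(\delta\lambda)^{-2}\big)\ge1,\qquad\ell=K/\varrho,\qquad\omega=K/\lambda\le\ell .
$$
Since $m\lesssim\varrho^{1/2}$, we have
\begin{equation}\label{par}
\mathfrak e+m\omega\lambda+m\ell\varrho+\delta^2\lambda^2/\omega\lesssim1/\ell .
\end{equation}
We consider $\cE^+$, the case of $\cE^-$ being identical. For $x_0\in\ell\,\mathbb N$, let $\Theta$ solve $\Theta'=1/c(\Theta,x)$ on $[x_0,x_0+\ell]$ with $\Theta(x_0)=t_0$. Consider the tube
$$
\mathcal T=\{x_0\le x\le x_0+\ell,\ |t-\Theta(x)|\le2\omega\}.
$$
As $m\ell\lesssim1$, the flow of this ODE is uniformly bi-Lipschitz. Let $I'$ be the set of points of $I_j$ at distance at least $C\ell$ from its ends, with $C$ large. Letting $t_0$ range over a grid whose step is a small multiple of $\omega$, we obtain a family of tubes contained in $I_j\times\overline{\cE^+}$, with bounded overlap, whose halves $\{|t-\Theta(x)|\le\omega\}$ cover $I'\times\cE^+$.

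Let $\mathcal D=\sum_{k\le3}\lambda^{-k}|\dt^kY|+|F|/\mathfrak e$, so that $\|\mathcal D(t)\|_2\lesssim a$. Let $\psi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and set
$$
u(x,s)=\psi(s/\omega)\,Y(\Theta(x)+s,x),\qquad\kappa_0=\kappa(t_0,x_0).
$$
On $\mathcal T$ we have $|c^{-1}-\Theta'|\lesssim m\omega$ and $|\kappa-\kappa_0|\lesssim m\ell$. The four terms in \eqref{par} then bound, in this order, the contributions of $F$, of these two differences, and of the derivatives of $\psi$. Hence
$$
|\dx u-\kappa_0\delta^2\partial_s^3u|\lesssim\ell^{-1}(\mathcal D\,{\bf 1}_{\mathcal T})(\Theta(x)+s,x).
$$
By \eqref{kpv} and the Cauchy--Schwarz inequality, $\|u\|_{L^8}\lesssim\delta^{-1/4}\ell^{-1/2}\|\mathcal D\|_{L^2(\mathcal T)}$. Each tube lies in a time interval of length $O(\ell)$, so $\|\mathcal D\|^2_{L^2(\mathcal T)}\lesssim\ell a^2$. Moreover $\sum_{\mathcal T}\|\mathcal D\|^2_{L^2(\mathcal T)}\lesssim a^2$. Summing the eighth powers gives
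$$
\int_{I'}\|Y\|_8^8\,dt\lesssim\delta^{-2}\ell^{-1}a^8=K^{-1}\lambda^3a^8 .
$$

\medskip
\noindent-- {\bf c)} \emph{Conclusion.} Since $\|Y\|_\infty^9\lesssim\|Y\|_8^8\|\dx Y\|_\infty$, we get
$$
\|Y\|_{L^9(I';L^\infty)}\lesssim K^{-1/9}\lambda^{1/2}a .
$$
On $I_j\setminus I'$ we use $\|Y\|_\infty\lesssim\lambda^{1/2}a$. As $\lambda^{3/2}a=\sigma$ and $\ell\le\varrho^{-3/4}$,
$$
\|\dt y_\pm\|_{L^2(I_j;L^\infty)}\lesssim\sigma\big(K^{-1/9}+\varrho^{-3/8}\big).
$$
Finally, by the definition of $y_\pm$ and \eqref{const}, $z$ and $v$ are combinations of $y_+$ and $y_-$, with coefficients smooth in $(\uh,q)$, up to $\cO(\delta^2\lambda^2+m/\lambda)$. The lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{sectfinal}

\subsection{Proof of Theorem \ref{main}}

We return to the original variables. Let $c_*\le c_0$ be a small constant, depending only on $M$, to be chosen. If $\eps\delta\ge c_*$, both parameters lie in $[c_*,1]$ and the data are bounded in $\HH$, so the theorem follows from the ODE of Proposition \ref{local}.

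Assume $\eps\delta\le c_*$. Let $U$ be the maximal solution and $U_a$ the triple of Proposition \ref{approx}. We write
$$
U-U_a=(z,v,p),\quad h=1+\eps\zeta,\quad h_a=1+\eps\zeta_a,\quad y=\dx\zeta,\quad Y=\delta\dt y .
$$
Let $\Lambda\ge1$ and $\tau\le\tau_0$. Consider an interval $[0,t_1]$, with $t_1\le\tau/\eps$ and $t_1<T^*$, on which
\begin{equation}\label{boot}
\eps\|z\|_\infty\le\frac1{4M},\qquad\|y\|_2^2+\|Y\|_2^2\le\frac\Lambda\delta .
\end{equation}
For $\Lambda$ large, these inequalities are strict at $t=0$, by \eqref{a3} and \eqref{hyp}. They imply $h\ge1/(2M)$. Constants that depend on $\Lambda$ are denoted by $C_\Lambda$; those in $\lesssim$ do not depend on it. By \eqref{a3},
\begin{equation}\label{small}
\eps\int_0^{t_1}(1+L)\,dt\lesssim\tau^{1/2}.
\end{equation}

\medskip
\noindent-- {\bf a)} \emph{Distance to $U_a$.} Lemma \ref{energy}, applied with \eqref{rel}, gives $\|U-U_a\|_E\lesssim\delta^{3/2}$, and so $\|v\|_\infty\lesssim\delta$. We have $p=\cR N$, where $N=\frac12(h+h_a)z+\eps(q+q_a)v+r$ is $O(\delta^{3/2})$ in $L^2$. By \eqref{res},
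\begin{equation}\label{dist}
\|(z,\delta\dt z,\delta\dt v,\delta^2\dt^2z)\|_2\lesssim\delta^{3/2},\qquad\|(v,p,\delta\dt v)\|_\infty\lesssim\delta .
\end{equation}
With \eqref{a2}, this gives $\|\delta^2\dt^2\zeta\|_2\lesssim\delta^{3/2}$ and
\begin{equation}\label{osc}
\delta^2\dt^2z+\tfrac12(h+h_a)z=G,\qquad\|G\|_\infty\lesssim\delta .
\end{equation}

\medskip
\noindent-- {\bf b)} \emph{Uniform bounds.} If $g=g_1+g_2$, averaging over an interval of optimal length shows that $\|g\|_\infty\lesssim\|g_1\|_\infty+\|g_2\|_2^{1/2}\|\dx g\|_2^{1/2}$. With $g=\delta\dt\zeta$ and $g_2=\delta\dt z$ we get
\begin{equation}\label{zt}
\|\dt\zeta\|_\infty+\|\dt z\|_\infty\lesssim L+\Lambda^{1/4}\delta^{-1/2}.
\end{equation}
Lemma \ref{energy} applied to $U$ itself, with coefficients $1$, $0$ and $\gamma=\eps$, gives $\|U\|_E\lesssim1$. Next, \eqref{enid} applied to $\dt U$, with coefficients $h$, $\eps q$ and $\gamma=0$, gives an energy $\mathfrak E_1$ comparable to $\|\dt U\|_E^2$ such that
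$$
\frac d{dt}\mathfrak E_1=\eps\int\dt\zeta\,\big(\tfrac12(\dt\zeta)^2+(\dt q)^2\big).
$$
We split the first factor as $\dt\zeta_a+\dt z$ and use $\|\dt z\|_2\lesssim\delta^{1/2}$, the bound $\|\dt q\|_\infty\lesssim\delta^{-1/2}\mathfrak E_1^{1/2}$, and \eqref{zt}. The right-hand side is then at most $C_\Lambda\eps(1+L)(1+\mathfrak E_1)$. Also $\mathfrak E_1(0)\lesssim1$, because $\dt q(0)=(1+\delta^2A)^{-1}D^*\Pi(U^\ini)$. By \eqref{small}, if $\tau$ is small in terms of $\Lambda$, then $\mathfrak E_1\lesssim1$. Since $P=\cR\Pi(U)$ and $\dx(q,P)=-\dt(\zeta,q)$, we obtain
\begin{equation}\label{H1}
\|\zeta\|_2+\|(q,P)\|_{H^1(\cE)}+\|\dt(\zeta,q)\|_2\lesssim1 .
\end{equation}
The function $\delta^2\dt^2\zeta=P-\Pi(U)$ is $O(\delta^{3/2})$ in $L^2$, and its $x$-derivative is $O((\Lambda/\delta)^{1/2})$ in $L^2$. Using \eqref{a2}, \eqref{osc} and $|\zeta|\le2|\zeta+\frac\eps2\zeta^2|$, we deduce
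\begin{equation}\label{Linf}
\|\delta^2\dt^2\zeta\|_\infty+\|z\|_\infty\le C_\Lambda\delta^{1/2},\qquad\|\zeta\|_\infty\le C_\Lambda .
\end{equation}

\medskip
\noindent-- {\bf c)} \emph{Estimate of the $x$-derivative.} Differentiating $r[U]=0$ in $x$ gives
$$
\delta\dt y=Y,\qquad\delta\dt Y+hy=f:=-\dt q+2\eps q\,\dt\zeta,
$$
where $\|f\|_2\lesssim1$ by \eqref{H1}. We multiply by $\dt y=\dx\dt\zeta$ and integrate by parts in the term $\int f\,\dx\dt\zeta$. At the boundary we use
$$
\alpha\,\dt q(t,0)=-\jump\zeta-\tfrac\eps2\jump{\zeta^2}-\delta^2\jump{\dt^2\zeta}.
$$
The energy
$$
\mathfrak E=\frac12\int\big(hy^2+Y^2+(\dt\zeta)^2\big)+\frac1{2\alpha}\big(\jump\zeta^2+\delta^2\jump{\dt\zeta}^2\big)
$$
then satisfies $\mathfrak E(0)\lesssim1$ and
$$
\frac{d\mathfrak E}{dt}=\frac\eps2\int y^2\dt\zeta+\eps\int(\dt\zeta)^3-\eps q(t,0)\jump{(\dt\zeta)^2}-\frac\eps{2\alpha}\jump{\zeta^2}\jump{\dt\zeta}.
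$$
By \eqref{boot} and \eqref{zt}--\eqref{Linf}, with $u=\delta\dt z$,
\begin{equation}\label{dE}
\frac{d\mathfrak E}{dt}\le\frac\eps{2\delta}\int uy^2+C\eps L^2+C_\Lambda\frac\eps\delta(1+L),
\end{equation}
where $C$ does not depend on $\Lambda$.

The cubic term is too large to be estimated directly, but it is almost a time derivative. By \eqref{osc} and \eqref{Linf}, $\delta\dt u=-hz+\tilde G$, where $\tilde G=G+\frac\eps2z^2$ satisfies $\|\tilde G\|_\infty\le C_\Lambda\delta$. For
$$
X=\frac13zy^2+\frac2{3h}\big(zY^2-uyY\big)
$$
a direct computation gives
$$
\delta\dt X-uy^2=\frac2{3h}\big(2zYf-uyf-\tilde GyY\big)-\frac{2\eps\delta\,\dt\zeta}{3h^2}\big(zY^2-uyY\big).
$$
We know that $\|(z,u,\delta\dt\zeta)\|_\infty\le C_\Lambda(\delta L+\delta^{1/2})$ and $\eps\delta L\lesssim1$. So the $L^1$ norm of the right-hand side is at most $C_\Lambda(1+L)$, and \eqref{dE} becomes
$$
\frac d{dt}\Big(\mathfrak E-\frac\eps2\int X\Big)\le C\eps L^2+C_\Lambda\frac\eps\delta(1+L).
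$$
By \eqref{a3}, $\eps\|(z,u)\|_\infty\le C_\Lambda(\eps\delta)^{1/2}$. If $c_*$ is small in terms of $\Lambda$, then $\eps|\int X|\le\mathfrak E$ and $\eps\|z\|_\infty\le1/(8M)$. Integrating and using \eqref{a3} and \eqref{small}, we find
$$
\|y\|_2^2+\|Y\|_2^2\le\frac{C_1}\delta\big(1+C_\Lambda\tau^{1/2}\big),
$$
where $C_1$ depends only on $M$.

\medskip
\noindent-- {\bf d)} \emph{End of the proof.} We choose $\Lambda\ge4C_1$, and then $c_*$ and $\tau$ small. Both inequalities in \eqref{boot} are improved by a factor $2$. By continuity, they hold for all $t\le\tau/\eps$ with $t<T^*$. So do \eqref{H1} and \eqref{Linf}, which give \eqref{bounds}. Proposition \ref{local} then shows that $T^*>\tau/\eps$, and that $\HH^n$ regularity persists. Finally $\|\dx P\|_\infty=\|\dt q\|_\infty\lesssim1+L$ by \eqref{dist}, and the integral bound follows from \eqref{a3}. \qed

\subsection{Proof of Corollary \ref{limit}}

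We use the rescaled variables of \S\ref{rescale}. Let $\delta'\le\delta$ be small. Run the scheme of Section \ref{sectconstr} with the parameter $\delta'$, and stop at an index $j$ with $\lambda_j$ comparable to $\delta^{-2/3}$. For the problem with parameter $\delta''\in\{\delta,\delta'\}$, the residual of $U_j$ is
$$
\rho=r_j+(\delta''^2-\delta'^2)\dt^2\zeta_j .
$$
By \eqref{B1}, \eqref{B2} and \eqref{crude},
$$
\|U_j(0)-U^\ini\|_E+\|\rho(0)\|_2+\int_0^1\|\dt\rho\|_2\lesssim\lambda_j^{-3/2}+\delta+\delta^2\lambda_j^{3/2}\lesssim\delta .
$$
By Lemma \ref{energy} and \eqref{C}, the solutions with parameters $\delta$ and $\delta'$ are both within $O(\delta)$ of $(\zeta_j,q_j)$ in $L^2$. In the original variables this distance is $O(\delta\eps^{-1/2})$. So the solutions form a Cauchy family with the stated rate. The bounds \eqref{bounds} allow us to pass to the limit in \eqref{adm}, and they show that $P=\Pi(U)$ in the limit. \qed

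\subsection{Proof of Proposition \ref{sharp}}

For $\delta=0$ and in the unknowns $(\tilde\zeta,\tilde q)=\eps(\zeta,q)$, the larger characteristic speed is $c=\tilde q+(\tilde q^2+1+\tilde\zeta)^{1/2}$, with eigenvector $(1,c)$. At the origin, the derivative of $c$ along this vector is $3/2$. The integral curve through the origin can therefore be parametrized as $c\mapsto\Gamma(c)$, with $\Gamma(1)=0$ and $\Gamma'(1)=(\frac23,\frac23)$.

Let $c$ solve $\dt c+c\,\dx c=0$ with $c(0)=1+\eps\varphi$, and let $(\zeta_a,q_a)=\eps^{-1}\Gamma(c)$. This simple wave is smooth for $t<t_*$, and its support moves away from the obstacle. We take its initial value as $U^\ini$. We have
$$
\|\dx c(t)\|_2^2=\int\frac{\eps^2\varphi'^2}{1+\eps t\varphi'}\longrightarrow\infty\qquad\mbox{as }t\to t_*,
$$
because $1+\eps t_*\varphi'$ has a double zero. Hence $\|\dx q_a(t)\|_2\to\infty$.

With $P_a=\Pi(U_a)$, the triple $U_a$ is admissible and has residual $\delta^2\dt^2\zeta_a$. If the bounds in the statement held along a sequence $\delta\to0$, Lemma \ref{energy} would give $q(t)\to q_a(t)$ in $L^2$ for each $t<t_*$. Then $\|\dx q_a(t)\|_2\le C$ for all $t<t_*$, a contradiction. \qed

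\end{document}
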